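\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Knc}{K^{-\infty}}
\newcommand{\wt}{\widetilde}
\newcommand{\fam}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Main}{Theorem}
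\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Fibrewise excision for arbitrary actions]{Excision in equivariant fibred \textit{K}-theory and \textit{G}-theory for arbitrary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove excision for the fibred homotopy fixed points in bounded $K$-theory, over every ring and for every action of a finitely generated group by coarse equivalences. This answers a question of Carlsson and Goldfarb. We also show that the bounded actions are exactly those for which the subsets involved can be arbitrary. In $G$-theory we prove excision for all actions using an invariant form of gradings, and with no gradings at all under hypotheses which cover linear groups acting on spaces of finite decomposition complexity.
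\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The bounded $K$-theory of Pedersen and Weibel \cite{PW} owes many of its applications to excision: the spectrum of a metric space can be assembled from the spectra of the members of a finite covering \cite{C}. The work of Carlsson and Goldfarb on surjectivity of the assembly map \cite{CGgeom} calls for excision in a fibred equivariant setting. A finitely generated group $\Gamma$ acts on a proper metric space $Y$, modules are parametrized over $\Gamma\times Y$, and the control is uniform over $\Gamma$ but may vary from fibre to fibre. The main theorem of \cite{CG} is excision in the variable $Y$ for the resulting \emph{fibred homotopy fixed points}. It comes with three restrictions.

\begin{itemize}
\item It is a theorem in $G$-theory, over a Noetherian ring. For the $K$-theory $V^{\Gamma}(Y)$ of the fibred homotopy fixed points, \cite[section 6]{CG} asks under what conditions on $\Gamma$ and $Y$ the map
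\begin{equation}\label{question}
\hocolim_{U\in\U} V^{\Gamma}(U)\longrightarrow V^{\Gamma}(Y)
\end{equation}
is an equivalence. Here $\U$ is a finite covering, closed under intersections, by pairwise coarsely antithetic sets. The expectation expressed in \cite{CG,CGgeom} is that this fails in general.
\item The action has to be \emph{bounded}, which means that each element of $\Gamma$ moves points by a bounded amount.
\item The modules have to carry gradings, an auxiliary structure introduced in \cite{CGfib} to make localization possible.
\end{itemize}

This paper addresses all three. When the action is unbounded, supports have to be recorded by $\Gamma$-invariant \emph{families} of subsets of $Y$, closed under subsets, finite unions and enlargements. A functor from invariant families to spectra is \emph{excisive} if it has the Mayer--Vietoris property for every pair of them (Definition \ref{D:exc}). When the action is bounded, every family is invariant.

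\begin{Main}\label{A}
Let $R$ be any ring, and let a finitely generated group $\Gamma$ act on a proper metric space $Y$ by coarse equivalences.
\begin{enumerate}
\item The nonconnective $K$-theory with supports $V^{\Gamma}(Y)_{\I}$ is excisive.
\item If the action is bounded, then \eqref{question} is an equivalence. So are its versions relative to a subset $Y'$ and with supports near a subset $Z$.
\item If the action is not bounded and $K_*(R)\neq0$, then excision with supports near $Z$ fails for some $Z\subset Y$ and some covering of $Y$ by two subsets.
\end{enumerate}
\end{Main}

Let $\B^{h\Gamma}(Y)$ be the exact category of fibred homotopy fixed points formed, as in \cite{CG}, from the locally finitely generated lean/split insular modules, but with no grading required.

\begin{Main}\label{B}
Let $R$ be a Noetherian ring, and let a finitely generated group $\Gamma$ act on a proper metric space $Y$ by coarse equivalences.
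\begin{enumerate}
\item The $G$-theory generated by the invariantly graded objects of $\B^{h\Gamma}(Y)$ \textup{(}Definition \textup{\ref{D:graded})} is excisive.
\item Suppose that $\Gamma$ and $Y$ have weak finite decomposition complexity and that $\Gamma$ belongs to Kropholler's class $\mathbf{H}\mathfrak{F}$. Then this theory is the nonconnective $K$-theory of the whole category $\B^{h\Gamma}(Y)$, which is therefore excisive.
\end{enumerate}
\end{Main}

The hypotheses on $\Gamma$ in (2) hold for finitely generated linear groups, for finitely generated elementary amenable groups, and for groups of finite asymptotic dimension with a finite classifying space \cite{GTY,GTY2,Kr}. The ring need not be regular, the group may have torsion, and $Y$ need not have bounded geometry. In Theorems \ref{A} and \ref{B}(2) the spectra agree with the deloopings by $Y\times\mathbb{R}^k$ used in \cite{CG} (Proposition \ref{P:deloop}).

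Theorem \ref{A} settles the question in $K$-theory completely. Theorem \ref{B} has two limitations. Our invariantly graded objects are not defined by the same condition as the graded objects of \cite{CG}, for the reason given in Remark \ref{R:gradings}, so part (1) does not formally contain the theorem stated there. And we do not know whether the whole category $\B^{h\Gamma}(Y)$ is excisive without geometric hypotheses. The excision and localization theorems of \cite{CG,CGfib} are not used below.

Theorem \ref{A} rests on identifying the fixed points with a twisted group category in the sense of Bartels and Reich \cite{BR}, who also observed that Karoubi filtrations pass to such categories. The same kind of identification occurs in equivariant coarse $K$-homology \cite[section 8]{BEKW}, and crossed products by coarse actions have been studied for Roe algebras in \cite{HW,LVW}. For Theorem \ref{B} we localize in the derived category of modules over the twisted group category, in the spirit of Neeman \cite{N}. The resolutions in section \ref{SS:res} adapt the coherence arguments of \cite{CGmod,Go} to fibred control, and the induction over $\mathbf{H}\mathfrak{F}$ in section \ref{SS:cells} is Kropholler's method \cite{Kr}.

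\section{Supports in spaces with action}

Throughout, $\Gamma$ has the left invariant word metric of a finite symmetric generating set, $B_r\subset\Gamma$ is the ball of radius $r$ about the identity $e$, and $\Gamma$ acts on the proper metric space $Y$ by coarse equivalences. We write $A[r]$ for the union of the closed $r$-balls centered in $A$, and $y[r]$ for $\{y\}[r]$.

\begin{Def}
A \emph{family} in $Y$ is a nonempty set $\I$ of subsets of $Y$ closed under subsets, finite unions, and the enlargements $A\mapsto A[r]$. These are essentially the big families of \cite{BEKW}. Families form a distributive lattice under $\I\cap\J$ and $\I\vee\J=\{A\cup A'\mid A\in\I,\ A'\in\J\}$. The family generated by a subset $C$ is $\fam{C}$. The largest $\Gamma$-invariant family contained in $\I$ is
\[
\I^{\Gamma}=\{A\mid \gamma A\in\I\text{ for all }\gamma\in\Gamma\}.
\]
Subsets $C$ and $C'$ are \emph{coarsely antithetic} if $\fam{C}\cap\fam{C'}=\fam{C\cap C'}$.
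\end{Def}

\begin{Def}\label{D:exc}
A functor $\Phi$ from invariant families, ordered by inclusion, to spectra is \emph{excisive} if all of the squares
\[
\begin{CD}
\Phi(\I\cap\J) @>>> \Phi(\I)\\
@VVV @VVV\\
\Phi(\J) @>>> \Phi(\I\vee\J)
\end{CD}
\]
are homotopy pushouts.
\end{Def}

The other forms of excision are formal consequences of this one.

\begin{Lem}\label{L:formal}
Let $\Phi$ be excisive.
\begin{enumerate}
\item For invariant families $\mathcal{Z}$ and $\cK$, the cofibre of $\Phi(\I\cap\mathcal{Z}\cap\cK)\to\Phi(\I\cap\mathcal{Z})$ is an excisive functor of $\I$.
\item Let $\U$ be a nonempty finite poset with binary meets, and let $U\mapsto\I_U$ be a meet preserving map to invariant families. Then $\hocolim_{\U}\Phi(\I_U)\to\Phi(\bigvee_U\I_U)$ is an equivalence.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from distributivity. For (2), use induction on the size of $\U$. Let $U_0$ be maximal. Then $\U$ is the union of the downward closed subsets $\U'=\U\setminus\{U_0\}$ and $\U''=\{U\le U_0\}$, so its homotopy colimit is the homotopy pushout of those over $\U'$ and $\U''$ along that over $\U'\cap\U''$. With $\J=\bigvee_{U\in\U'}\I_U$, these three are $\Phi(\J)$, $\Phi(\I_{U_0})$ and $\Phi(\J\cap\I_{U_0})$.
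\end{proof}

We use the following properties of nonconnective $K$-theory $\Knc$.

\begin{itemize}
\item If an additive category $\cC$ is Karoubi filtered by $\cC'$, then $\Knc(\cC')\to\Knc(\cC)\to\Knc(\cC/\cC')$ is a homotopy fibration \cite{CP}.
\item $\Knc$ is defined for triangulated categories presented by categories of chain complexes. It turns Verdier quotients into homotopy fibrations. It turns a fully faithful functor into an equivalence if the functor is \emph{dense}, that is, if every object of the target is a summand of an object of the image \cite{S}.
\item The $K$-theory of an exact category is that of its bounded derived category. It agrees with Quillen's in positive degrees, satisfies additivity, and commutes with filtered colimits \cite{S}.
\end{itemize}

\section{Fibrewise excision in equivariant fibred $K$-theory}

In this section $R$ is any ring. An object of $\cB(Y)$ is a direct sum $P=\bigoplus_{y\in Y}P_y$ of finitely generated free $R$-modules whose support meets each bounded set in a finite set. A morphism is an $R$-linear map whose components $P_y\to Q_{y'}$ vanish when $d(y,y')$ exceeds some bound. The object $\gamma P$ is the same module with $P_y$ moved to $\gamma y$. We write $P|_A=\bigoplus_{y\in A}P_y$, and $\chi_A$ for the projection onto this summand.

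\subsection{The fixed point category}

Let $\cC$ be an additive category with a $\Gamma$-action. The objects of $\cB(\Gamma,\cC)$ are the collections $F=(F_x)_{x\in\Gamma}$ of objects of $\cC$. The morphisms are the matrices of morphisms $F_x\to F'_{x'}$ which vanish when $d(x,x')$ exceeds some bound. The action is $(\gamma F)_x=\gamma F_{\gamma^{-1}x}$.

\begin{Def}[{\cite[section 4]{CG}}]
The \emph{fibred homotopy fixed points} $\cC^{w\Gamma}$ have as objects the pairs $(F,\psi)$, where the $\psi(\gamma)\colon F\to\gamma F$ are diagonal matrices with $\psi(e)=\id$ and $\psi(\gamma_1\gamma_2)=\gamma_1\psi(\gamma_2)\circ\psi(\gamma_1)$. The morphisms are the morphisms $\phi$ of $\cB(\Gamma,\cC)$ with $\gamma\phi\circ\psi(\gamma)=\psi'(\gamma)\circ\phi$ for all $\gamma$.

For $\cC=\cB(Y)$ this is the category $\cB^{w\Gamma}(Y)$, and $V^{\Gamma}(Y)$ is its nonconnective $K$-theory. For a family $\I$, we let $V^{\Gamma}(Y)_{\I}$ be the $K$-theory of the full subcategory $\cB^{w\Gamma}(Y)_{\I}$ on the objects with $\supp F_x\in\I$ for all $x$. The case $\I=\fam{C}$ is the support condition denoted by ${<}C$ in \cite{CG}.
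\end{Def}

The twisted group category $\cC\rtimes\Gamma$ has the objects of $\cC$. A morphism $f\colon P\to Q$ is a finitely supported collection of morphisms $f_g\colon P\to gQ$, $g\in\Gamma$, and $(f'f)_k=\sum_{gh=k}g(f'_h)f_g$; compare \cite[Definition 2.1]{BR}.

\begin{Prop}\label{P:strict}
There is an additive equivalence $\cC\rtimes\Gamma\to\cC^{w\Gamma}$, natural in $\cC$.
\end{Prop}

\begin{proof}
Send $P$ to $\wt P=(xP)_{x\in\Gamma}$. Then $\gamma\wt P=\wt P$, and we take $\psi(\gamma)=\id$. A morphism $\wt P\to\wt Q$ of fixed points is an invariant matrix. It is determined by its column $(f_g\colon P\to gQ)$ at $e$, the entry from $x$ to $xg$ being $x(f_g)$. It is bounded exactly when that column is finitely supported. Matrix multiplication gives the composition in $\cC\rtimes\Gamma$, so we have a fully faithful functor.

Given $(F,\psi)$, let $\theta_x\colon F_x\to xF_e$ be the entry of $\psi(x)$ at $x$. These isomorphisms form a diagonal isomorphism $\theta\colon F\to\wt{F_e}$. The entry at $x$ of the identity $\psi(x)=\gamma\psi(\gamma^{-1}x)\circ\psi(\gamma)$ reads $\theta_x=(\gamma\theta)_x\circ\psi(\gamma)_x$. So $\theta$ is an isomorphism of fixed points.
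\end{proof}

For the rest of the paper, $\A=\cB(Y)\rtimes\Gamma$, and for an invariant family $\I$ we let $\A_{\I}$ be the full subcategory on the objects with support in $\I$. Isomorphic objects of $\cB(Y)$ have supports at finite Hausdorff distance, and $F_x\cong xF_e$. So for every family $\I$,
\begin{equation}\label{core}
\cB^{w\Gamma}(Y)_{\I}\simeq\A_{\I^{\Gamma}}.
\end{equation}

\subsection{Excision}

\begin{Thm}\label{T:K}
If $\I\subset\J$ are invariant families, then $\A_{\J}$ is Karoubi filtered by $\A_{\I}$. The functor $\I\mapsto V^{\Gamma}(Y)_{\I}$ is excisive.
\end{Thm}

\begin{proof}
Regard $\chi_A$ as an idempotent in $\A$ concentrated at $g=e$. Let $f$ be a morphism of $\A$ whose components are bounded by $r$, and let $A\in\I$. The union $A'$ of the sets $(gA)[r]\cup g^{-1}(A[r])$, over the finitely many $g$ with $f_g\ne0$, belongs to $\I$ and satisfies
\begin{equation}\label{local}
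f\chi_A=\chi_{A'}f\chi_A,\qquad \chi_Af=\chi_Af\chi_{A'}.
\end{equation}
So every morphism in either direction between $P$ and an object of $\A_{\I}$ factors through a summand $P|_{A'}$ with $A'\in\I$. The decompositions $P=P|_A\oplus P|_{Y\setminus A}$, $A\in\I$, are directed and compatible with direct sums. They therefore form a Karoubi filtration.

Now let $\I$ and $\J$ be any invariant families. It suffices to show that
\[
\A_{\I}/\A_{\I\cap\J}\longrightarrow\A_{\I\vee\J}/\A_{\J}
\]
is an equivalence. It is clearly full. It is essentially surjective because each object of $\A_{\I\vee\J}$ is the sum of an object of $\A_{\I}$ and an object of $\A_{\J}$. If $f\colon P\to Q$ in $\A_{\I}$ factors through $\A_{\J}$, then $f=f\chi_A$ for some $A\in\J$ by \eqref{local}. So $f$ factors through $P|_A\in\A_{\I\cap\J}$, and the functor is faithful.
\end{proof}

The relative theory is obtained by dividing by the objects supported in an invariant family $\cK$. This can be done before or after taking fixed points: apply Proposition \ref{P:strict} to the Karoubi quotient $\cC=\cB(Y)/\cB(Y)_{\cK}$, for which $\cC\rtimes\Gamma=\A/\A_{\cK}$. For a bounded action we thus write $V^{\Gamma}(Y,Y',Z)_{<U}$ for the $K$-theory of $\A_{\I}/\A_{\I\cap\fam{Y'}}$ with $\I=\fam{Z}\cap\fam{U}$, and omit the subscript when $U=Y$.

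\begin{Cor}\label{C:K}
Suppose the action is bounded. Let $\U$ be a finite covering of $Y$, closed under intersections, by pairwise coarsely antithetic sets. For all subsets $Y'$ and $Z$, the map
\[
\hocolim_{U\in\U}V^{\Gamma}(Y,Y',Z)_{<U}\longrightarrow V^{\Gamma}(Y,Y',Z)
\]
is an equivalence. Moreover $V^{\Gamma}(Y)_{<U}\simeq V^{\Gamma}(U)$ naturally in $U$, where $U$ has the trivial action. In particular \eqref{question} is an equivalence.
\end{Cor}

\begin{proof}
All families are invariant, so the first statement follows from Theorem \ref{T:K} and Lemma \ref{L:formal}. A linear map $P\to gQ$ is bounded if and only if it is bounded as a map $P\to Q$, so $\A$ is the same category as for the trivial action. An object supported in $U[r]$ is isomorphic to one supported in $U$, by moving its summands a distance at most $r$.
\end{proof}

The corollary applies to each of the spaces $Y_S$ built in \cite{CG} from finitely many bounded actions, and hence to homotopy colimits over $S$.

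\begin{Rem}
Karoubi filtrations are transported by equivalences, so $\cB^{w\Gamma}(Y)$ is Karoubi filtered by $\cB^{w\Gamma}(Y)_{<U}$. This is contrary to the conclusion drawn in \cite[section 6]{CG} and \cite[section 5]{CGtr}. The summands of $(F,\psi)$ to be used are given by the modules $\theta_x^{-1}(x(F_e|_A))$, which in general are not restrictions of $F$ to subsets of $\Gamma\times Y$. Note also that excision in $Y$ treats $V^{\Gamma}(\mathrm{point})=\Knc(R[\Gamma])$ as a coefficient spectrum, Nil terms included. It does not compute that spectrum.
\end{Rem}

\subsection{Necessity of bounded actions for arbitrary subsets}

\begin{Thm}\label{T:converse}
Suppose the action is not bounded. There are subsets $Y_0$, $Y_1$, $Z$ with $Y=Y_0\cup Y_1$ such that $K_*(R)$ embeds in the homotopy groups of the total cofibre of the square
\[
\begin{CD}
V^{\Gamma}(Y)_{\fam{Z}\cap\fam{Y_0}\cap\fam{Y_1}} @>>> V^{\Gamma}(Y)_{\fam{Z}\cap\fam{Y_0}}\\
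@VVV @VVV\\
V^{\Gamma}(Y)_{\fam{Z}\cap\fam{Y_1}} @>>> V^{\Gamma}(Y)_{\fam{Z}}.
\end{CD}
\]
\end{Thm}

\begin{proof}
Choose $\gamma_0$ and points $y_n$ with $d(\gamma_0y_n,y_n)\to\infty$. Every sequence $(\gamma y_n)$ then leaves all bounded sets. After passing to a diagonal subsequence, each sequence $d(\gamma y_n,y_n)$ either is bounded or tends to infinity. The elements of the first kind form a subgroup $H\neq\Gamma$. The distance $d(gy_n,g'y_n)$ is bounded if $gH=g'H$ and tends to infinity otherwise. Passing to a further subsequence, we arrange for all $n\ge1$ and $g,g'\in B_{2n}$ that
\begin{equation}\label{sparse}
d(gy_n,g'y_n)>n\ \text{ if }gH\neq g'H,\qquad d(gy_n,g'y_m)>n\ \text{ if }m<n.
\end{equation}

Let $T$ consist of one shortest element from each left coset of $H$, and call a coset even or odd according to the length of that element. For each coset $tH$ there is a generator $s$ such that $stH$ has the other parity: cancel the first letter of $t$ if $t\ne e$, and take $s\notin H$ if $t=e$. Put
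\[
Z_n=(T\cap B_n)y_n,\qquad Z=\bigcup_nZ_n=C_0\sqcup C_1,
\]
where $C_i$ consists of the points $ty_n\in Z_n$ with $t$ of parity $i$. Let $Y_i$ be the set of points at least as close to $C_i$ as to $C_{1-i}$. Then $\fam{Z}\cap\fam{Y_i}=\fam{C_i}$.

We claim that $\fam{C_i}^{\Gamma}$ is the family $\mathfrak{b}$ of bounded sets. Otherwise it contains an infinite subset $A$ of $C_i$. We may assume that one generator $s$ changes the parity of $tH$ for all $ty_n\in A$. Then $d(sty_n,C_i)\ge n$ by \eqref{sparse}, so $sA\notin\fam{C_i}$, a contradiction. By \eqref{core}, the total cofibre is therefore $\Knc(\A_{\I}/\A_{\mathfrak{b}})$ with $\I=\fam{Z}^{\Gamma}$.

The set $\{y_n\mid n\ge1\}$ belongs to $\I$, because $\gamma y_n$ stays at bounded distance from $ty_n$ when $\gamma H=tH$. Let $\mathcal{F}$ be the category of finitely generated free $R$-modules. Placing a copy of a module at each $y_n$ gives a functor $\mathcal{F}\to\A_{\I}/\A_{\mathfrak{b}}$.

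Up to equivalence we may keep only the objects of $\A_{\I}$ with support contained in $Z$. For a morphism $f$ between these, \eqref{sparse} shows that the linear map $\sum_gf_g$ has only finitely many nonzero blocks $P|_{Z_n}\to Q|_{Z_m}$ with $m\ne n$. So $P\mapsto(P|_{Z_n})_n$ defines a functor
\[
\A_{\I}/\A_{\mathfrak{b}}\longrightarrow\colim_N\prod_{n\ge N}\mathcal{F}.
\]
Its composite with the previous functor is the diagonal. At each stage $N$ the diagonal has a left inverse, so it is injective on $K$-groups in the colimit.
\end{proof}

Theorem \ref{T:K}, Corollary \ref{C:K} and Theorem \ref{T:converse} together give Theorem \ref{A}.

\section{Fibred homotopy fixed points in $G$-theory}

From now on $R$ is left Noetherian. We restate the definitions of \cite[sections 5 and 6]{CG} in terms of $R[\Gamma]$-modules.

A symmetric reflexive relation $E$ on $\Gamma\times Y$ is \emph{controlled} if there are a number $b$ and a function $\theta\colon\Gamma\to[0,\infty)$ such that $d(x,x')\le b$ and $d(y,y')\le\theta(x)$ whenever $(x,y)$ and $(x',y')$ are related. We write $EU$ for the set of points related to a point of $U$. These enlargements are cofinal with those of \cite{CG}. Since balls in $\Gamma$ are finite, composites of controlled relations are contained in controlled relations. The group acts diagonally on $\Gamma\times Y$, and $U_x\subset Y$ is the slice of $U$ over $x$.

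\begin{Def}
A \emph{filtered $\Gamma$-module} is an $R[\Gamma]$-module $F$ with an order preserving assignment of $R$-submodules $F(U)$ to the subsets $U\subset\Gamma\times Y$, such that $F(\emptyset)=0$, $F(\Gamma\times Y)=F$, and
\begin{equation}\label{equiv}
\gamma F(S\times Y)=F(\gamma S\times Y),\qquad\gamma F(U)\subset F(E_{\gamma}\gamma U)
\end{equation}
for all $S$ and $U$, where $E_{\gamma}$ is a controlled relation depending on $\gamma$. A morphism is an $R[\Gamma]$-linear map with $fF(U)\subset F'(EU)$ for some controlled $E$ and all $U$.

The category $\B=\B^{h\Gamma}(Y)$ consists of the filtered $\Gamma$-modules which, for some controlled $E$ and some $D\ge0$, are
\begin{itemize}
\item \emph{split}: $F(U\cup U')\subset F(EU)+F(EU')$,
\item \emph{insular}: $F(U)\cap F(U')\subset F(EU\cap EU')$,
\item \emph{lean over $\Gamma$}: $F(S\times Y)\subset\sum_{x\in S}F(x[D]\times Y)$,
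\item \emph{locally finitely generated}: $F(U)$ is finitely generated for bounded $U$.
\end{itemize}
The full subcategory $\B_{\I}$ of objects \emph{supported in} an invariant family $\I$ is defined by the condition that $F=F(U)$ for some $U$ with all slices in $\I$.
\end{Def}

The structure maps $\psi_{\gamma}$ of \cite{CG} are given by the action of $\gamma^{-1}$. A submodule $N\subset F$ is filtered by $N\cap F(U)$, and $F/N$ by the images of the $F(U)$. The exact sequences in $\B$ are those isomorphic to a sequence $N\to F\to F/N$ with all three terms in $\B$. This is an exact structure \cite{CG,CGfib}, and $\B_{\I}$ is closed under extensions. To have small categories, we bound the size of modules by a fixed infinite cardinal at least $|R|$.

The following fact from \cite[section 2.2]{CGfib} has the same proof for fibred control.

\begin{Lem}\label{L:sub}
Let $F$ be split and insular, and let $N$ be a submodule. Then $N$ is insular, $F/N$ is split, and $N$ is split if and only if $F/N$ is insular.
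\end{Lem}

\begin{proof}
The first two statements are immediate. Suppose $F/N$ is insular, and write $z\in N(U\cup U')$ as $z_1+z_2$ with $z_1\in F(EU)$ and $z_2\in F(EU')$. The common class of $z_1$ and $-z_2$ is represented by some $w\in F(E'U\cap E'U')$, with $E'$ independent of $z$, $U$ and $U'$. Then $z=(z_1-w)+(z_2+w)$ is a splitting in $N$.

Conversely, suppose $N$ is split, and let $z_1\in F(U)$ and $z_2\in F(U')$ have the same class. Write $z_1-z_2=w_1-w_2$ with $w_1\in N(E'U)$ and $w_2\in N(E'U')$, and apply insularity of $F$ to $z_1-w_1=z_2-w_2$.
\end{proof}

Let $F$ be an insular filtered $\Gamma$-module. Combining the two parts of \eqref{equiv} by insularity gives a number $b$, depending only on $F$, with this property: for every $x\in\Gamma$ and finite $S\subset\Gamma$ there is a number $\theta$ such that
\begin{equation}\label{translate}
xF(S\times A)\subset F\big((xS)[b]\times(xA)[\theta]\big)\quad\text{for all }A\subset Y.
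\end{equation}

An object $P$ of $\A$ gives the \emph{geometric object} $\wt P=R[\Gamma]\otimes_RP$ of $\B$, with $x\otimes P_y$ placed at $(x,xy)$. A morphism $f$ acts by $x\otimes p\mapsto\sum_gxg\otimes f_g(p)$.

\begin{Def}
An \emph{$\A$-module} is an additive contravariant functor from $\A$ to abelian groups. For a filtered $\Gamma$-module $F$, call an $R[\Gamma]$-linear map $\phi\colon\wt P\to F$ \emph{bounded by $r$} if
\[
\phi(1\otimes P_y)\subset F(B_r\times y[r])\quad\text{for all }y.
\]
Let $h_F(P)$ be the group of maps bounded by some $r$. By \eqref{equiv}, $h_F$ is an $\A$-module.
\end{Def}

For insular $F$, \eqref{translate} shows that the bounded maps are exactly the morphisms $\wt P\to F$. The module $h_{\wt Q}$ is represented by $Q$. A bounded map into a quotient lifts one basis element at a time, so geometric objects are projective in $\B$, and $F\mapsto h_F$ is exact.

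For an $\A$-module $M$ and an invariant family $\I$, put
\[
M_{\I}(P)=\{m\in M(P)\mid m=m\chi_A\text{ for some }A\in\I\}.
\]
This is a submodule by \eqref{local}. The functor $M\mapsto M_{\I}$ is exact, since $M_{\I}(P)$ is a directed union of natural summands of $M(P)$. Clearly
\begin{equation}\label{MV}
(M_{\I})_{\J}=M_{\I}\cap M_{\J}=M_{\I\cap\J},\qquad M_{\I}+M_{\J}=M_{\I\vee\J}.
\end{equation}
If $F$ is insular and supported in $\I$, then for every $r$
\begin{equation}\label{supp}
\{y\mid F(B_r\times y[r])\ne0\}\in\I,
\end{equation}
because by insularity this set lies in an enlargement of finitely many slices of the support. In particular $(h_F)_{\I}=h_F$.

\section{Fibrewise excision for invariantly graded modules}

An object $F$ of $\B$ is \emph{resolvable} if there are exact sequences $F_{i+1}\to\wt P_i\to F_i$ in $\B$ for all $i\ge0$, with $F_0=F$.

\begin{Def}\label{D:graded}
A class $\cS$ of resolvable objects is \emph{graded} if the following holds. For each $F\in\cS$, each invariant family $\I$, each $A\in\I$ and each finite $S\subset\Gamma$, there is an admissible subobject $F'\subset F$ which belongs to $\cS$, is supported in $\I$, and contains $F(S\times A)$. The union of all graded classes is graded. Its members are the \emph{invariantly graded} objects.
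\end{Def}

\begin{Rem}\label{R:gradings}
A grading in the sense of \cite{CG} supplies, for every controlled enlargement $U$ of a set $\Gamma\times C$, an $R$-submodule which contains $F(U)$ and is supported near $C$. To serve as subobjects of a fixed point, these would have to be $\Gamma$-invariant, and that cannot be arranged even for geometric objects. Indeed, let $\Gamma=\mathbb{Z}$ act trivially on $Y=\mathbb{Z}$, let $P_y=R$ for all $y$, and take $C=\{0\}$ and $U=\{(x,y)\mid |y|\le|x|\}$. The only invariant submodule containing $\wt P(U)$ is $\wt P$. This is why Definition \ref{D:graded} prescribes the subobject only over a finite set $S$.
\end{Rem}

The geometric objects form a graded class. If $Y$ is bounded, so do all resolvable objects. Here is the example needed later.

\begin{Ex}[Cells]\label{E:cells}
Let $H\subset\Gamma$ be a finite subgroup. An \emph{$H$-module over $Y$} is an $R[H]$-module $L$ filtered by $R$-submodules $L(A)$, $A\subset Y$, with $L(\emptyset)=0$, $L(Y)=L$, $hL(A)=L(hA)$, and $L(A)$ finitely generated for bounded $A$. It induces the filtered $\Gamma$-module
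\[
\wt L=R[\Gamma]\otimes_{R[H]}L,\qquad\wt L(U)=\sum_{x\in\Gamma}x\otimes L(x^{-1}U_x),
\]
which satisfies $\gamma\wt L(U)=\wt L(\gamma U)$.

A \emph{decomposition} of $L$ consists of an $H$-set $I$, nonempty subsets $Y_i\subset Y$ for $i\in I$, and a splitting $L=\bigoplus_iL_i$ of filtered modules. We require that $hY_i=Y_{hi}$, $hL_i=L_{hi}$, $L_i(A)=L_i(A\cap Y_i)$, and that each bounded set meets $Y_i$ for only finitely many $i$. We call $\wt L$ a \emph{cell} if $L$ has a decomposition with the $Y_i$ uniformly bounded.

In a cell each $L_i$ is finitely generated, and up to isomorphism we may assume that $L_i(A)=L_i$ whenever $A$ meets $Y_i$. Then $\wt L(U)$ is the direct sum of those summands $x\otimes L_i$ for which $U$ meets $xH\times xY_i$. It follows that cells are objects of $\B$.

For one index $i$ in each orbit, choose a finitely generated free $R$-module $P_i$ mapping onto $L_i$, and place it at a point of $Y_i$. The resulting $\wt P$ is isomorphic to the cell whose $j$-th summand is $\bigoplus_{hi=j}h\otimes P_i$. So $\wt P\to\wt L$ is an admissible epimorphism whose kernel is again a cell, and cells are resolvable.

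Finally, the $L_i$ for which $Y_i$ meets $HS^{-1}A$ induce a direct summand of $\wt L$. It is a cell, it contains $\wt L(S\times A)$, and it is supported in every invariant family containing $A$. So the cells form a graded class.
\end{Ex}

Let $D(\A)$ be the derived category of $\A$-modules. A complex is \emph{pseudo-coherent} if it is isomorphic in $D(\A)$ to a chain complex $W$ of representable modules with $W_j=0$ for $j\ll0$. These complexes form a triangulated subcategory $D_{pc}$, which contains $h_F$ for every resolvable $F$. For such a $W$ and a module $M$, each morphism $W\to M$ in $D(\A)$ is represented by a cocycle in $M(W_0)$.

\begin{Def}
Given a graded class $\cS$, let $\T_{\I}$ be the thick subcategory of $D_{pc}$ generated by the modules $h_F$ with $F\in\cS$ supported in $\I$, and let $\T=\T_{\fam{Y}}$. The \emph{$G$-theory generated by $\cS$} is
\[
G^{\Gamma}_{\cS}(Y)_{\I}=\Knc(\T_{\I}).
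\]
We omit $\cS$ when it is the class of all invariantly graded objects.
\end{Def}

Let $\T'$ be any thick subcategory of $D_{pc}$. We say that $M\in D(\A)$ is \emph{$\T'$-approximable} if every morphism from a pseudo-coherent complex to $M$ factors through an object of $\T'$.

\begin{Lem}\label{L:app}
The $\T'$-approximable complexes form a thick subcategory of $D(\A)$ whose intersection with $D_{pc}$ is $\T'$. Filtered colimits and direct sums of $\T'$-approximable modules are $\T'$-approximable.
\end{Lem}

\begin{proof}
Closure under shifts and summands is clear. Let $M'\to M\to M''$ be a triangle with approximable ends, and let $f\colon W\to M$ with $W\in D_{pc}$. Factor $W\to M''$ through $T''\in\T'$, and form a triangle $W'\to W\to T''$. The induced map $W'\to M'$ factors through some $T'\in\T'$. Then $f$ factors through the homotopy pushout of $T'\leftarrow W'\to W$, which is an extension of $T''$ by $T'$.

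If $W$ is pseudo-coherent and approximable, factoring its identity shows that $W\in\T'$. A cocycle with values in a filtered colimit of modules comes from a cocycle at some stage, which gives the last statement.
\end{proof}

\begin{Lem}\label{L:cut}
If $M\in\T$, then $M_{\I}$ is $\T_{\I}$-approximable. Consequently, an object $M$ of $\T$ lies in $\T_{\I}$ if and only if $M_{\I}\to M$ is an isomorphism in $D(\A)$.
\end{Lem}

\begin{proof}
By Lemma \ref{L:app} it suffices to treat $M=h_F$ with $F\in\cS$. A morphism $W\to M_{\I}$ is represented by a cocycle $\phi\colon\wt W_0\to F$, bounded by some $r$, with $\phi=\phi\chi_A$ and $A\in\I$. Choose $F'\supset F(B_r\times A[r])$ as in Definition \ref{D:graded}. Since $F'$ is an $R[\Gamma]$-submodule, it contains the image of $\phi$. So the morphism factors through $h_{F'}\subset M_{\I}$, which lies in $\T_{\I}$. The second statement follows from Lemma \ref{L:app} in one direction and from \eqref{supp} in the other.
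\end{proof}

\begin{Thm}\label{T:G}
For every graded class $\cS$, the functor $\I\mapsto G^{\Gamma}_{\cS}(Y)_{\I}$ is excisive.
\end{Thm}

\begin{proof}
It suffices to show that $\T_{\I}/\T_{\I\cap\J}\to\T_{\I\vee\J}/\T_{\J}$ is fully faithful and dense.

By Lemma \ref{L:cut} and \eqref{MV}, we have $\T_{\I\cap\J}=\T_{\I}\cap\T_{\J}$. A morphism from $M\in\T_{\I}$ to $M'\in\T_{\J}$ factors through $M'_{\I}\cong M'_{\I\cap\J}$, because $M\cong M_{\I}$. By Lemma \ref{L:cut} it then factors through an object of $\T_{\I\cap\J}$. This is Verdier's criterion for the functor between the quotients to be fully faithful \cite[II.2.3]{V}.

For $M\in\T_{\I\vee\J}$, \eqref{MV} gives a triangle $M_{\I\cap\J}\to M_{\I}\oplus M_{\J}\to M$. Its first two terms are approximable by the thick subcategory generated by $\T_{\I}$ and $\T_{\J}$. So $M$ belongs to that subcategory by Lemma \ref{L:app}, and the functor is dense.
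\end{proof}

This proves Theorem \ref{B}(1). Lemma \ref{L:formal} gives the versions for pairs, for supports and for finite coverings.

\section{Fibrewise excision without gradings}

We recall the two hypotheses of Theorem \ref{B}(2).

\begin{Def}[\cite{GTY,GTY2}]\label{D:FDC}
Let $\X$ and $\X'$ be collections of subsets of a metric space $Z$. We say $\X$ is \emph{$(\ell,r)$-decomposable} over $\X'$ if each member of $\X$ is the union of $\ell+1$ sets, each of which is a union of members of $\X'$ at mutual distances greater than $r$.

Consider the smallest class of collections which contains the uniformly bounded ones, and which contains $\X$ whenever there is an $\ell$ such that, for every $r>0$, $\X$ is $(\ell,r)$-decomposable over some collection in the class. The space $Z$ has \emph{weak finite decomposition complexity}, or weak FDC, if $\{Z\}$ is in this class.
\end{Def}

\begin{Def}[\cite{Kr}]
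The class $\mathbf{H}\mathfrak{F}$ is the smallest class of groups which contains the finite groups, and which contains $\Lambda$ whenever there is a finite-dimensional contractible $\Lambda$-CW complex with all stabilizers in the class.
\end{Def}

\begin{Thm}\label{T:full}
Suppose $\Gamma$ and $Y$ have weak FDC and $\Gamma\in\mathbf{H}\mathfrak{F}$. Then $\Knc(\B_{\I})\simeq G^{\Gamma}(Y)_{\I}$, naturally in the invariant family $\I$. In particular, $\I\mapsto\Knc(\B_{\I})$ is excisive.
\end{Thm}

The proof occupies this section. We first reduce to resolvable objects, and then show that these are generated by cells.

\subsection{Resolutions by geometric objects}\label{SS:res}

In the next two lemmas, $F$ is split and insular with respect to a controlled relation $E$.

\begin{Lem}\label{L:sep}
If $U_1,\dots,U_n$ have pairwise disjoint enlargements $E^3U_i$, then $F(\bigcup_iU_i)\subset\sum_iF(EU_i)$.
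\end{Lem}

\begin{proof}
Let $I=\{1,\dots,n\}$ and $U_J=\bigcup_{i\in J}U_i$. Given $z\in F(U_I)$, choose for each $i$ an element $z_i\in F(EU_i)$ with $z-z_i\in F(EU_{I\setminus i})$. Then $w=z-\sum_iz_i$ lies in $F(EU_{I\setminus i})$ for every $i$. If also $w\in F(E^2U_J)$, then insularity gives
\[
w\in F(E^3U_J\cap E^2U_{I\setminus i})\subset F(E^2U_{J\setminus i}).
\]
Starting with $J=I$ and removing one index at a time, we get $w\in F(\emptyset)=0$.
\end{proof}

\begin{Lem}\label{L:dissect}
Either let $\Omega=\Gamma\times Y$ and let $p$ be the projection to $\Gamma$, or let $\Omega=S\times Y$ with $S$ finite and let $p$ be the projection to $Y$. If the target of $p$ has weak FDC, there are numbers $c$ and $D$ such that for all bounded $U\subset\Omega$
\[
F(U)\subset\sum\big\{F(E^cV)\ \big|\ V\subset U,\ \diam p(V)\le D\big\}.
\]
\end{Lem}

\begin{proof}
In both cases there are numbers $\rho(a)$ with $p(E^aU)\subset p(U)[\rho(a)]$ for all $U\subset\Omega$. Call a collection $\X$ good if for each integer $a\ge0$ there are $c$ and $D$ such that $F(E^aU)$ lies in the displayed sum, for all bounded $U\subset\Omega$ with $p(U)$ contained in a member of $\X$. Uniformly bounded collections are good.

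Suppose $\X$ is $(\ell,r)$-decomposable over a good collection for every $r$. Given $a$, take $r>2\rho(a+\ell+3)$. Pulling back a decomposition gives $U=\bigcup_{k=0}^{\ell}\bigcup_iU^k_i$. Only finitely many pieces are nonempty, because $U$ is bounded and the target of $p$ is proper. For fixed $k$ the sets $E^{a+\ell+3}U^k_i$ are pairwise disjoint. Splitting $\ell$ times and applying Lemma \ref{L:sep}, we get
\[
F(E^aU)\subset\sum_{k,i}F(E^{a+\ell+1}U^k_i).
\]
The pieces lie over a good collection, so $\X$ is good. Thus all collections in the class of Definition \ref{D:FDC} are good.
\end{proof}

Call $F$ \emph{compactly supported} if it is the union of the submodules $F(\Delta)$ with $\Delta$ bounded. Such objects of $\B_{\I}$ form a subcategory $\B^c_{\I}$ closed under extensions. For the rest of the section, $\Gamma$ and $Y$ have weak FDC.

\begin{Prop}\label{P:res}
Let $F$ be a filtered $\Gamma$-module which is split, insular, locally finitely generated, compactly supported, and supported in $\I$. Then $F$ is lean over $\Gamma$, and there is an exact sequence $N\to\wt P\to F$ in $\B^c_{\I}$. In particular, all objects of $\B^c_{\I}$ are resolvable.
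\end{Prop}

\begin{proof}
Let $U$ be any subset of $\Gamma\times Y$. By insularity, each element of $F(U)$ lies in $F(EU\cap E\Delta)$ for some bounded $\Delta$. By the first case of Lemma \ref{L:dissect}, $F(U)$ is contained in the sum of the modules $F(E^cV)$, where $V\subset EU$ is nonempty and bounded, and its projection to $\Gamma$ has diameter at most $D$.

For such a $V$, choose a point $x$ in that projection, and let $A$ be the projection of $V$ to $Y$. By \eqref{translate} there are a finite set $S\subset\Gamma$ and a function $\theta$ on $\Gamma$, both independent of $U$ and $V$, with
\[
x^{-1}F(E^cV)\subset F\big(S\times(x^{-1}A)[\theta(x)]\big).
\]
Choose a locally finite subset $Y^{\circ}$ with $Y^{\circ}[1]=Y$. By the second case of Lemma \ref{L:dissect}, there is a number $s$ such that for all bounded $A'\subset Y$
\[
F(S\times A')\subset\sum_{y\in Y^{\circ}\cap A'[1]}F(B_s\times y[s]).
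\]
For $y\in Y^{\circ}$, choose a finitely generated free module $P_y$ mapping onto $F(B_s\times y[s])$, taking $P_y=0$ when that module is zero. Then $P\in\A_{\I}$ by \eqref{supp}, and we have a morphism $q\colon\wt P\to F$ bounded by $s$.

The two displays show that $F(E^cV)$ lies in the sum of the modules $q(x\otimes P_y)$ with $y\in(x^{-1}A)[\theta(x)+1]$. For each such $y$ there is a point $(x',y')\in V$ with $d(x,x')\le D$ and with $d(xy,y')$ bounded in terms of $x$ alone. So there is a controlled $E'$ with
\[
F(U)\subset q\wt P(E'U)\quad\text{for all }U.
\]
Thus $F\cong\wt P/N$ as filtered modules, where $N=\ker q$. In particular $F$ is lean over $\Gamma$.

By Lemma \ref{L:sub}, $N$ is split and insular. It inherits the other hypotheses of the proposition from $\wt P$, since $R$ is Noetherian. By what was just proved, $N$ is lean over $\Gamma$ too.
\end{proof}

\begin{Lem}\label{L:compact}
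The inclusion $\B^c_{\I}\to\B_{\I}$ induces an equivalence on $\Knc$.
\end{Lem}

\begin{proof}
For $F\in\B_{\I}$, let $F^c$ be the union of the $F(\Delta)$ with $\Delta$ bounded. It is an $R[\Gamma]$-submodule by \eqref{equiv}. It is split, because
\[
F(U\cup U')\cap F(\Delta)\subset F\big(E(EU\cap E\Delta)\big)+F\big(E(EU'\cap E\Delta)\big).
\]
So $F^c\in\B^c_{\I}$ by Proposition \ref{P:res}, and $F^{\infty}=F/F^c\in\B_{\I}$ by Lemma \ref{L:sub}.

The functor $F\mapsto F^c$ is exact. Indeed, for an admissible subobject $N$ we have $N^c=N\cap F^c$. Also an element of $(F/N)(U)\cap(F/N)(\Delta)$ lifts to $F(E'U\cap E'\Delta)\subset F^c(E'U)$, by insularity of $F/N$. By the $3\times3$ lemma, $F\mapsto F^{\infty}$ is exact as well.

The module $F^{\infty}$ vanishes on bounded sets, so a countable direct sum of copies of it is still an object of $\B_{\I}$. By the Eilenberg swindle, $F\mapsto F^{\infty}$ induces zero on $K$-groups. By additivity, $F\mapsto F^c$ induces an inverse to the inclusion.
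\end{proof}

\subsection{Approximation by cells}\label{SS:cells}

In this subsection $\T$ and $\T_{\I}$ are formed from the graded class of cells, and ``approximable'' means $\T$-approximable.

\begin{Prop}\label{P:cech}
For every finite subgroup $H$ and every $H$-module $L$ over $Y$, the module $h_{\wt L}$ is approximable.
\end{Prop}

\begin{proof}
Say that $L$ is \emph{subordinate} to a collection $\X$ if it has a decomposition, and there is a number $a$, such that each orbit in $I$ contains an index $i$ with $Y_i\subset X(i)[a]$ for some $X(i)\in\X$. Every $L$ is subordinate to $\{Y\}$. We prove the statement for all $L$ subordinate to $\X$, by induction over the class in Definition \ref{D:FDC}. If $\X$ is uniformly bounded, then $\wt L$ is a cell.

Suppose that for every $r$, $\X$ is $(\ell,r)$-decomposable over a collection for which the statement holds. Put $m=|H|(\ell+1)$. Let $W\to h_{\wt L}$ be represented by a cocycle $\phi\colon\wt W_0\to\wt L$ bounded by $r_0$. It suffices to factor it through an approximable complex.

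Choose $r_0\le r_1\le\dots\le r_m$ with the following property: if a map from $\wt W_{p-1}$ to any induced module is bounded by $r_{p-1}$, then its composite with the differential $\partial\colon\wt W_p\to\wt W_{p-1}$ is bounded by $r_p$. These numbers can be chosen in terms of $r_0$ and $W$ alone, because filtrations of induced modules are strictly invariant. Choose $\rho$ bounding the diameters of all sets $x^{-1}(y[r_m])$ with $x\in B_{r_m}H$ and $y\in Y$. Call $A\subset Y$ \emph{small} if $\diam hA\le\rho$ for all $h\in H$.

Take an $(\ell,r)$-decomposition of $\X$ over a collection $\X'$ for which the statement holds, with $r>2(a+\rho)$. Consider the triples $\alpha=(h,i,X')$, where $h\in H$, $i$ is the chosen index in an orbit, and $X'$ is a piece in the decomposition of $X(i)$. Say that $\alpha$ lies over $hi\in I$, and put
\[
Y_{\alpha}=h\big(Y_i\cap X'[a+\rho]\big).
\]
The group $H$ permutes the triples through the first coordinate. For each $j\in I$, no point belongs to $Y_{\alpha}$ for more than $m$ triples over $j$. If $A$ is small and meets $Y_j$, then $A\cap Y_j\subset Y_{\alpha}$ for some $\alpha$ over $j$.

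Form the oriented \v Cech complex $C$ with
\[
C_p(A)=\bigoplus_{j\in I}\ \bigoplus_{\sigma}L_j(Y_{\sigma}\cap A),\qquad Y_{\sigma}=\bigcap_{\alpha\in\sigma}Y_{\alpha}.
\]
Here $\sigma$ runs over the sets of $p+1$ triples over $j$ with $Y_{\sigma}\neq\emptyset$, and $H$ acts with the usual orientation signs. Each $C_p$ is an $H$-module over $Y$ subordinate to $\X'$, and $C_p=0$ for $p\ge m$. So the complex $h_{\wt C}$ is approximable.

If $A$ is small, the augmented complex $C(A)\to L(A)\to0$ is exact. Indeed, its summand for $j$ is either zero or contracted by adjoining a vertex $\alpha$ with $A\cap Y_j\subset Y_{\alpha}$. Now
\[
\wt C_p(B_s\times y[s])=\bigoplus_{xH}x\otimes C_p\big(x^{-1}(y[s])\big),
\]
the sum being over the cosets which meet $B_s$, and likewise for $\wt L$. So the augmented complex $\wt C\to\wt L\to0$ is exact on each set $B_s\times y[s]$ with $s\le r_m$.

We can therefore lift $\phi$, one basis element at a time, to a map $\phi_0\colon\wt W_0\to\wt C_0$ bounded by $r_0$. Inductively, for $1\le p\le m$, the map $\phi_{p-1}\partial$ is bounded by $r_p$ and takes values in the cycles of the augmented complex. So it lifts to $\phi_p\colon\wt W_p\to\wt C_p$ bounded by $r_p$. As $C_m=0$, these maps, extended by zero, form a chain map $W\to h_{\wt C}$ which lifts $\phi$.
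\end{proof}

\begin{Prop}\label{P:krop}
If $\Gamma\in\mathbf{H}\mathfrak{F}$, then $h_F$ is approximable for every $F\in\B$.
\end{Prop}

\begin{proof}
For a $\mathbb{Z}[\Gamma]$-module $N$, define an $\A$-module $N\otimes h_F$ by $P\mapsto N\otimes_{\mathbb{Z}}h_F(P)$. A morphism $f$ acts by $n\otimes\phi\mapsto\sum_ggn\otimes\phi f_g$, where $f_g$ is regarded as a morphism of $\A$ concentrated at $g$. We show that $\mathbb{Z}[\Gamma/\Lambda]\otimes h_F$ is approximable for all subgroups $\Lambda\in\mathbf{H}\mathfrak{F}$. The case $\Lambda=\Gamma$ is the proposition.

First let $\Lambda=H$ be finite. The formula
\[
L^n(A)=\sum_{h\in H}hF(B_n\times h^{-1}A)
\]
defines an increasing sequence of $H$-modules over $Y$. The map $x\otimes z\mapsto xH\otimes xz$ embeds $\wt{L^n}$ in $\mathbb{Z}[\Gamma/H]\otimes F$ with the diagonal action. It carries $\wt{L^n}(B_r\times y[r])$ onto
\[
\sum_{x\in B_rH}xH\otimes xF\big(B_n\times x^{-1}(y[r])\big).
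\]
By \eqref{equiv}, as $n$ and $r$ grow these submodules are mutually cofinal, uniformly in $y$, with the submodules $\sum_{x\in B_r}xH\otimes F(B_r\times y[r])$. So $\mathbb{Z}[\Gamma/H]\otimes h_F$ is the increasing union of the modules $h_{\wt{L^n}}$. It is approximable by Proposition \ref{P:cech} and Lemma \ref{L:app}.

Next suppose there is a finite-dimensional contractible $\Lambda$-CW complex whose stabilizers satisfy the claim. Induce its augmented cellular chain complex to $\Gamma$. The result is contractible over $\mathbb{Z}$, so it remains exact after tensoring with $h_F$. This gives a finite resolution of $\mathbb{Z}[\Gamma/\Lambda]\otimes h_F$ by direct sums of approximable modules, and Lemma \ref{L:app} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:full}]
By Proposition \ref{P:res}, the geometric objects supported in $\I$ provide enough projectives in $\B^c_{\I}$. The functor $h$ takes a geometric resolution of $F$ to a projective resolution of $h_F$, and $\Hom(\wt P,F')=h_{F'}(P)=\Hom(h_{\wt P},h_{F'})$. So $h$ preserves all Ext groups, and $D^b(\B^c_{\I})\to D_{pc}$ is fully faithful.

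For $F\in\B^c_{\I}$, the module $h_F$ is pseudo-coherent, and it is approximable by Proposition \ref{P:krop}. So it lies in $\T$, and then in $\T_{\I}$ by Lemma \ref{L:cut} and \eqref{supp}. Conversely, the cells which generate $\T_{\I}$ belong to $\B^c_{\I}$. Hence $D^b(\B^c_{\I})\to\T_{\I}$ is fully faithful and dense.

Every invariantly graded object is a quotient of a geometric object, and so is compactly supported. Therefore the invariantly graded objects generate the same categories $\T_{\I}$ as the cells. Together with Lemma \ref{L:compact}, this gives natural equivalences
\[
\Knc(\B_{\I})\longleftarrow\Knc(\B^c_{\I})\longrightarrow G^{\Gamma}(Y)_{\I}.
\]
Excision follows from Theorem \ref{T:G}.
\end{proof}

\section{Other properties of the equivariant theories}

\subsection{Comparison of deloopings}

Let $\Gamma$ act trivially on $\mathbb{R}^k$. For $T\subset\mathbb{R}^k$, let $\I\times T$ be the family generated by the sets $A\times T$ with $A\in\I$. Write $K$ for connective $K$-theory.

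\begin{Prop}\label{P:deloop}
Let $\mathbf{C}(Y)$ be $\cB^{w\Gamma}(Y)$, or let it be $\B^{h\Gamma}(Y)$ under the hypotheses of Theorem \textup{\ref{T:full}}. Then, naturally in the invariant family $\I$,
\[
\Knc(\mathbf{C}(Y)_{\I})\simeq\hocolim_k\,\Omega^kK\big(\mathbf{C}(Y\times\mathbb{R}^k)_{\I\times\mathbb{R}^k}\big).
\]
\end{Prop}

\begin{proof}
Weak FDC passes from $Y$ to $Y\times\mathbb{R}$, by decomposing one factor after the other. So in both cases excision applies to the families $\I\times[0,\infty)$ and $\I\times(-\infty,0]$. Their intersection is $\I\times\{0\}$. On the support of any object for this last family, the projection to $Y\times\{0\}$ moves points by a controlled amount. Pushing forward along it therefore gives $\mathbf{C}(Y\times\mathbb{R})_{\I\times\{0\}}\simeq\mathbf{C}(Y)_{\I}$.

Let $\tau$ be translation by $1$. For $F$ supported in $\I\times[0,\infty)$, put $\Sigma F=\bigoplus_{n\ge0}\tau^n_*F$. It satisfies the same control estimates as $F$, since $\tau$ is an equivariant isometry. On each bounded set almost all summands vanish; in $G$-theory this follows from insularity. So $\Sigma$ is an exact endofunctor with $\Sigma\cong\id\oplus\Sigma$, and the $K$-theory for this half-line vanishes. The other half-line is symmetric.

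We obtain delooping maps for both $K$ and $\Knc$, and those for $\Knc$ are equivalences by excision. The map $K\to\Knc$ is an isomorphism on positive homotopy groups, so it induces an equivalence of the homotopy colimits.
\end{proof}

\subsection{The fibred Cartan map}

When $Y$ is a point, results of the following kind are due to Carlsson and Goldfarb \cite{CGmod} and to Goldfarb \cite{Go}.

\begin{Cor}
Under the hypotheses of Theorem \textup{\ref{T:full}}, suppose that $\Gamma$ is torsion-free and that $R$ has finite global dimension. Then the Cartan map $V^{\Gamma}(Y)_{\I}\to\Knc(\B^{h\Gamma}(Y)_{\I})$ is an equivalence for every invariant family $\I$.
\end{Cor}

\begin{proof}
All cells are induced from the trivial subgroup. Resolve a cell supported in $\I$ as in Example \ref{E:cells}, omitting zero summands. After a number of steps bounded by the global dimension, we reach a cell all of whose summands $L_i$ are projective. It is a direct summand of a geometric object supported in $\I$. So $\T_{\I}$ is the thick subcategory generated by $\A_{\I}$, and $\Knc(\A_{\I})\to\Knc(\T_{\I})$ is an equivalence. Now use \eqref{core} and the proof of Theorem \ref{T:full}.
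\end{proof}

\end{document}
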